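\documentclass[a4paper,10pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}

\title{A short proof of Steiner's theorem on subdigraphs of prescribed size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alon asked whether a digraph of even order and minimum out-degree $s$ always has a subdigraph on half of its vertices with minimum out-degree at least $\frac s2-O(1)$. Steiner showed that a loss of $\left(\frac12+o(1)\right)\log_3 s$ can be unavoidable, even in tournaments.

We give a shorter proof of this result. It uses Steiner's tournaments and obtains his exact bound, but replaces his case analysis and the accompanying estimates by one application of cyclic symmetry.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns a question from Alon's 2006 list of problems on splitting digraphs.

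\begin{problem}[\cite{alon}, Problem 4.1]\label{prob}
Is there a constant $c$ such that, for all $n$ and $s$, each digraph with $2n$ vertices and minimum out-degree at least $s$ has a subdigraph with $n$ vertices and minimum out-degree at least $\frac s2-c$?
\end{problem}

A random choice of vertices shows that the answer is positive if $c$ is replaced by $O(\sqrt{s\log s})$, see~\cite{alon}. Steiner~\cite{steiner} proved that no constant suffices. Our purpose is to give a simpler proof of his theorem.

\begin{theorem}[Steiner~\cite{steiner}]\label{statement}
For infinitely many $n$, some tournament with $2n$ vertices and minimum out-degree $s=n-1$ has the property that all its $n$-vertex subdigraphs have minimum out-degree at most $\frac s2-\left(\frac12+o(1)\right)\log_3 s$.
\end{theorem}

The worst possible loss in Problem~\ref{prob} is now known to be of order $\sqrt s$. The upper bound is due to Hao, Liu and Xu~\cite{hlx}. The lower bound is due to Chen and Wang~\cite{cw}, and it gives a second, non-constructive proof of Theorem~\ref{statement}. Their argument takes a random regular tournament, counts the possible out-degree sequences of a subtournament and the tournaments realising them, and compares the result with McKay's asymptotic enumeration of regular tournaments~\cite{mckay}. We do not recover their stronger bound.

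Steiner's proof is an induction on tournaments built from three cyclically arranged copies of a smaller one. Given a vertex set that meets all three, he finds two copies in which it is small or two in which it is large, and treats these cases separately. The second case requires extending the inductive bound to larger sets, followed by a computation. We instead look for a small copy \emph{followed by a large one}, and work in the \emph{third} copy. The out-neighbours of a suitable vertex there lie in two small sets. The induction hypothesis handles one of them, and the size of the other is all we need to know about it.

The construction and the inductive statement (Theorem~\ref{thm:main}) are Steiner's. His proof also uses regularity to dispose of sets that miss a copy, and in one of its cases applies the induction hypothesis to a subset. What is new here is the choice of the copy and the resulting single count. This choice can be viewed as the three-term instance of the cycle lemma of Dvoretzky and Motzkin~\cite{dm}. The proof below relies on no outside result.

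\medskip

\paragraph{\textbf{Terminology}}
We write $V(D)$ for the vertex set of a digraph $D$, and $D[X]$ for the subdigraph induced by $X\subseteq V(D)$. The minimum out-degree of $D$ is $\delta^+(D)$, taken to be $0$ if $D$ has no vertices.

\section{Proof of Theorem~\ref{statement}}
For $k\ge0$, put $n_k:=\frac{3^k-1}{2}$ and $d_k:=\frac{n_k-k}{2}$. Then $n_0=d_0=0$ and
\[
n_{k+1}=3n_k+1,\qquad d_{k+1}=d_k+n_k .
\]
In particular, $d_k\ge 0$. We prove the following exact form of the result.

\begin{theorem}[Steiner~\cite{steiner}]\label{thm:main}
For each $k\ge0$ there is a tournament $T_k$ with $3^k$ vertices, all of out-degree $n_k$, such that $\delta^+(T_k[X])\le d_k$ whenever $X\subseteq V(T_k)$ and $|X|\le n_k$.
\end{theorem}

To obtain Theorem~\ref{statement}, let $k\ge2$ and $n:=n_k$, and remove one vertex from $T_k$. This leaves a tournament with $2n$ vertices and minimum out-degree $s=n-1$. Since $3^k=2s+3$, each of its $n$-vertex subdigraphs has minimum out-degree at most
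\[
d_k=\frac{s+1-\log_3(2s+3)}{2}=\frac s2-\left(\frac12+o(1)\right)\log_3 s .
\]

\medskip

The tournaments are defined as follows.
\begin{itemize}
\item $T_0$ is a single vertex.
\item $T_{k+1}$ consists of three disjoint copies of $T_k$, with vertex sets $A,B,C$ in cyclic order. Every vertex sends an arc to all vertices of the next copy.
\end{itemize}
Inductively, $T_{k+1}$ has $3^{k+1}$ vertices, each of out-degree $n_k+3^k=n_{k+1}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k\le1$ we have $|X|\le1$, and the bound is trivial. Assume it for some $k\ge1$, and write $m:=n_k\ge 1$. Suppose for a contradiction that $X\subseteq V(T_{k+1})$ satisfies $|X|\le 3m+1$ and $\delta^+(T_{k+1}[X])>d_k+m$. A vertex has only $m$ out-neighbours in its own copy, so if $X$ meets a copy, it also meets the next one. As $X\ne\emptyset$, it meets all three.

Enlarge $X$ to a set $Z$ of exactly $3m+1$ vertices. Some copy contains at most $m$ vertices of $Z$, and some copy contains more than $m$. Going around the cycle, we find a copy of the first kind followed by one of the second kind. By symmetry, we may assume that $|Z\cap B|\le m<|Z\cap C|$. Hence
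\begin{equation}\label{eq:split}
|X\cap B|\le m\qquad\text{and}\qquad |X\cap(A\cup B)|\le 2m .
\end{equation}

Let $Y$ consist of $m$ vertices of $X\cap A$, or of all of them if there are fewer. By~\eqref{eq:split}, at most $m$ vertices of $X\cap(A\cup B)$ lie outside $Y$. Since $Y$ is a non-empty set of at most $m$ vertices in a copy of $T_k$, some $v\in Y$ has at most $d_k$ out-neighbours in $Y$. It has none in $C$, so it has at most $d_k+m$ in $X$, a contradiction.
\end{proof}

\end{document}
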